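\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tr}{tr}
\newcommand{\loc}{\mathrm{loc}}

\title{A short proof of the equivariant Lefschetz fixed point theorem
for proper cocompact $G$-manifolds}
\author{Claude}
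\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a discrete group $G$ act properly and cocompactly on a smooth manifold,
and let $f$ be a smooth equivariant self-map whose fixed points are interior
and nondegenerate. L\"uck and Rosenberg showed that the equivariant Lefschetz
class of $f$ is a sum of equivariant degrees at the fixed points. We give a
short proof of their theorem. After the displacement $f(v)-v$ is stretched
near each fixed point, the map sends the link of that point outside its star.
The Lefschetz class then splits into one term for each orbit of fixed points,
and the Hopf trace formula computes each term.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The classical Lefschetz fixed point theorem compares a trace with a signed
count. Take a smooth self-map $f$ of a compact manifold $M$. If every fixed
point $x$ lies off the boundary and is \emph{nondegenerate}, meaning that
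$\id-T_xf$ is invertible, then
\begin{equation}\label{eq:classical}
\sum_{p\ge0}(-1)^p\tr H_p(f;\qq)=\sum_{x\in\Fix(f)}\sign\det(\id-T_xf).
\end{equation}
A standard reference is \cite{Brown}.

Now let a discrete group $G$, possibly infinite, act smoothly on a manifold
$M$. Assume that the action is proper and that $G\backslash M$ is compact.
L\"uck and Rosenberg lifted both sides of \eqref{eq:classical} to a free
abelian group $U^G(M)$, whose basis records the components of the fixed sets
$M^H$ of all subgroups $H$. The left side becomes a class $\Lambda^G(f)$ built
from cellular chains (Definition~\ref{def:global}). The right side becomes a
class $\Lambda^G_\loc(f)$ built from equivariant degrees
(Definition~\ref{def:local}). Our aim is a simpler proof of their main result
\cite[Theorem 0.2]{LR}.

\begin{theorem}[Equivariant Lefschetz fixed point theorem]\label{thm:main}
Let $M$ be a smooth manifold, with or without boundary, on which a discrete
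group $G$ acts smoothly, properly and cocompactly. Let $f\colon M\to M$ be a
smooth $G$-map all of whose fixed points are nondegenerate and lie in
$M-\partial M$. Then $\Fix(f)$ consists of finitely many orbits, and
\[
\Lambda^G(f)=\Lambda^G_\loc(f)\qquad\text{in }U^G(M).
\]
In particular, both classes are determined by the differentials $T_xf$ at the
fixed points.
\end{theorem}

The proof in \cite{LR} has two stages. The first establishes an orbifold
version of \eqref{eq:classical}. It uses the decomposition of $T_xM$ into
irreducible representations to deform $f$ to a normal form near each fixed
point, builds a triangulation adapted to that form, extends it over $M$, and
counts incidence numbers. The second constructs an injective character map on
$U^G(M)$ and evaluates it on both classes, which reduces the theorem to the
orbifold version for the actions of Weyl groups on fixed sets.

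Two observations let us omit both stages. First, multiplying the displacement
$f(v)-v$ by a positive function creates no fixed points. If the function is
large on the link of a fixed point, the new map sends the link outside the
star, and the contribution of the star becomes a trace on a single local
homology group. This works for any fine triangulation and needs no normal
form. Second, the contribution of a star comes from the Burnside ring of a
\emph{finite} isotropy group, where it can be identified by counting fixed
cells. So no character map is needed for $G$ itself.

Besides basic homology theory, we use the existence of equivariant
triangulations and equivariant cellular approximation, which are already
needed to define $\Lambda^G(f)$, together with Burnside's theorem on finite
group actions and the Hopf trace formula. From \cite{LR} we take only
definitions. We use neither \eqref{eq:classical} nor any theory of the fixed
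point index.

Several of the ideas are old. Localizing a trace by simplicial approximation
goes back to Hopf \cite{Hopf} and is also used in \cite{LR}. O'Neill
\cite{ONeill} defined the fixed point index by such local traces. Computing an
index as a Lefschetz number on a pair of spaces is familiar from Conley index
theory \cite{Mrozek}. The cell formula \eqref{eq:cells} is implicit in
\cite[Section 5]{LR}, and it has a $K$-homological counterpart in
\cite[Theorem 3]{EM}. What we add is the combination of the two observations
above. The first is elementary enough that it may well be known for trivial
$G$.

Among later treatments, Weber \cite{Weber} refines Theorem~\ref{thm:main} by
taking fundamental groups into account, again by means of a character map.
Emerson and Meyer \cite{EM} use Kasparov duality to prove a formula for proper
actions of locally compact groups; their invariant is coarser than
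$\Lambda^G(f)$. Wruck \cite{Wruck} treats compact Lie groups by
$RO(G)$-graded Poincar\'e duality, and Ponto \cite{Ponto} treats finite groups
by categorical traces.

Sections~\ref{sec:global} and~\ref{sec:local} set up the two classes, and
Section~\ref{sec:approx} supplies the equivariant form of simplicial
approximation. Section~\ref{sec:proof} contains the new argument. In
Section~\ref{sec:orbifold} the orbifold theorem is recovered as a corollary.
The sections are:

\medskip
\begin{tabular}{ll}
\ref{sec:global}. & The equivariant Lefschetz class\\
\ref{sec:local}. & The local equivariant Lefschetz class\\
\ref{sec:approx}. & Equivariant simplicial approximation\\
\ref{sec:proof}. & The proof of the fixed point theorem\\
\ref{sec:orbifold}. & The orbifold formula\\
 & References
\end{tabular}

\section{The equivariant Lefschetz class}\label{sec:global}

We begin with the definition of $\Lambda^G(f)$ from \cite[Section 3]{LR}, and
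rewrite it as a sum over cells.

Let $X$ be a $G$-space. A point $y\in X^H$ determines a $G$-map $G/H\to X$,
and we write $[H,y]$ for its isomorphism class in the component category
$\Pi_0(G,X)$. Explicitly, $[H,y]=[H',y']$ if and only if, for some
$\gamma\in G$, we have $H'=\gamma H\gamma^{-1}$ and the points $\gamma y$ and
$y'$ lie in the same path component of $X^{H'}$. The group $U^G(X)$ is the
free abelian group on these classes.

Suppose that $X$ is a finite proper $G$-$CW$-complex. Thus there are finitely
many orbits of open cells, and the stabilizer $G_e$ of an open cell $e$ is
finite and fixes $e$ pointwise. Given $[H,y]$, let $Z$ be the component of
$X^H$ containing $y$. Let $Z^>\subseteq Z$ consist of the points whose isotropy
group is larger than $H$, and let $W$ be the stabilizer of $Z$ in $N_G(H)/H$.
Then $W$ acts freely on the cells of $Z-Z^>$, so the cellular chain complex
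$C_*(Z,Z^>)$ consists of finitely generated free $\zz W$-modules.

For an endomorphism $a$ of such a module, $\tr_{\zz W}(a)$ is the coefficient
of $1\in W$ in the sum of the diagonal entries of a matrix of $a$. Since $uv$
and $vu$ have the same coefficient of $1$ for $u,v\in\zz W$, we have
$\tr_{\zz W}(ab)=\tr_{\zz W}(ba)$ whenever both composites are defined.

\begin{definition}\label{def:global}
For a cellular $G$-map $g\colon X\to X$, the coefficient of
$\Lambda^G(g)\in U^G(X)$ at $[H,y]$ is
\[
\sum_{p\ge0}(-1)^p\tr_{\zz W}\bigl(C_p(g)\colon C_p(Z,Z^>)\to C_p(Z,Z^>)\bigr)
\]
if $g(Z)\subseteq Z$, and is $0$ otherwise. For an arbitrary $G$-map
$f\colon X\to X$, put $\Lambda^G(f)=\Lambda^G(g)$, where $g$ is cellular and
$G$-homotopic to $f$.
\end{definition}

Here we rely on equivariant cellular approximation
\cite[Theorem 2.1]{Lueck}: a $G$-map of $G$-$CW$-complexes is $G$-homotopic to
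a cellular one, which is unique up to cellular $G$-homotopy.

For an open cell $e$, let $\inc(g,e)$ be the coefficient of $e$ in
$C_*(g)(e)$, and put $[e]=[G_e,y]$ for any $y\in e$. Both depend only on the
orbit $Ge$. Note that $\inc(g,e)=0$ if $g(\overline e)$ misses $e$.

\begin{lemma}\label{lem:global}
The class $\Lambda^G(f)$ depends only on the $G$-homotopy class of $f$, and not
on the $G$-$CW$-structure. For cellular $g$,
\begin{equation}\label{eq:cells}
\Lambda^G(g)=\sum_{Ge}(-1)^{\dim e}\inc(g,e)\,[e],
\end{equation}
where the sum runs over the orbits of open cells.
\end{lemma}

\begin{proof}
A cellular $G$-homotopy preserves the condition $g(Z)\subseteq Z$. When this
condition holds, it changes the chain map on $C_*(Z,Z^>)$ by a map
$\partial s+s\partial$, whose alternating trace vanishes because
$\tr_{\zz W}(ab)=\tr_{\zz W}(ba)$. Given two cell structures $X_1$ and $X_2$,
choose cellular approximations $a\colon X_1\to X_2$ of the identity and
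$b\colon X_2\to X_1$ of $f$. Then $ba$ and $ab$ are cellular approximations of
$f$ for the two structures, and the same identity shows that they have equal
traces.

An orbit $Ge$ with $[e]=[H,y]$ has a representative in $Z-Z^>$, which is unique
up to the action of $W$. Choosing one for each such orbit gives a
$\zz W$-basis of $C_*(Z,Z^>)$. If $g(Z)\subseteq Z$, the coefficient of $1$ in
the diagonal entry at $e$ is $\inc(g,e)$. Otherwise $g(Z)$ misses $Z$, and all
these incidence numbers vanish. This proves \eqref{eq:cells}.
\end{proof}

\section{The local equivariant Lefschetz class}\label{sec:local}

This section describes $\Lambda^G_\loc(f)$, following \cite[Section 4]{LR}.

For a finite group $K$, the \emph{Burnside ring} $A(K)$ is the Grothendieck
ring of finite $K$-sets. Additively it is $U^K(\mathrm{pt})$, with basis the
classes $[K/H]$. Each subgroup $H$ gives a ring homomorphism
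$\ch_H\colon A(K)\to\zz$, $[E]\mapsto|E^H|$. Burnside's theorem says that an
element of $A(K)$ is determined by its images under all the $\ch_H$
\cite[Section 1.2]{tomDieck}. If $m$ is an invariant integer-valued function on
a finite $K$-set $E$, then counting orbit by orbit gives
\begin{equation}\label{eq:marks}
\ch_H\Bigl(\sum_{Ke\subseteq E}m(e)\,[K/K_e]\Bigr)=\sum_{e\in E^H}m(e).
\end{equation}
We also need the \emph{Hopf trace formula}: an endomorphism of a
finite-dimensional rational chain complex has the same alternating trace on
chains as on homology.

Let $L$ be a linear automorphism of a finite-dimensional real
$K$-representation $V$, commuting with $K$, and let $L^c$ be its extension to
the one-point compactification $V^c$. Write $\Lambda^K_0$ for the image of
$\Lambda^K$ in $A(K)$. The \emph{equivariant degree} of $L^c$ is
\[
\Deg^K_0(L^c)=\bigl(\Lambda^K_0(L^c)-1\bigr)\bigl(\Lambda^K_0(\id_{V^c})-1\bigr)
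\in A(K).
\]
By \eqref{eq:cells}, \eqref{eq:marks} and the Hopf trace formula,
$\ch_H\Lambda^K_0(L^c)$ is the ordinary Lefschetz number of $L^c$ on the sphere
$(V^H)^c$. This number is $1+(-1)^{\dim V^H}\sign\det(L|_{V^H})$, where the
determinant on the zero space is $1$. Therefore
\begin{equation}\label{eq:degree}
\ch_H\Deg^K_0(L^c)=\sign\det(L|_{V^H})\qquad\text{for all }H\subseteq K.
\end{equation}

Now let $M$ and $f$ be as in Theorem~\ref{thm:main}. The closed invariant set
$\Fix(f)$ is discrete, by the inverse function theorem applied to $f-\id$ in a
chart. Since some compact set meets every orbit, $\Fix(f)$ consists of finitely
many orbits. Choose a set $P$ of representatives. For $x\in P$ the group $G_x$
is finite, and there is a homomorphism
\[
x_*\colon A(G_x)\to U^G(M),\qquad [G_x/H]\mapsto[H,x].
\]
It is denoted by $U^G(x)\circ(\alpha_x)_*$ in \cite{LR}.

\begin{definition}\label{def:local}
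The \emph{local equivariant Lefschetz class} of $f$ is
\[
\Lambda^G_\loc(f)=\sum_{x\in P}x_*\Deg_0^{G_x}\bigl((\id-T_xf)^c\bigr)\in U^G(M).
\]
\end{definition}

Replacing $x$ by $\gamma x$ conjugates all the data by $\gamma$, so the choice
of $P$ is irrelevant.

\section{Equivariant simplicial approximation}\label{sec:approx}

Here we check that the usual proof of simplicial approximation respects the
group action.

By Illman's theorem \cite{Illman}, a smooth manifold, with or without boundary,
on which a discrete group acts smoothly and properly has a triangulation on
which the group acts simplicially. Fix one for $M$. After a barycentric
subdivision, the stabilizer of each simplex fixes it pointwise. Then $M$ is a
finite proper $G$-$CW$-complex and each $M^H$ is a subcomplex.

Let $d$ be the $\ell^1$-distance in the barycentric coordinates of this
triangulation. It is $G$-invariant, and it induces the topology of $M$ because
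the complex is locally finite. From now on a \emph{triangulation} means an
iterated barycentric subdivision of the fixed one. Its mesh, the largest
diameter of a simplex, can be made arbitrarily small. The \emph{carrier} of a
point is the smallest closed simplex containing it.

\begin{lemma}\label{lem:approx}
Let $T$ be a triangulation and $F\colon M\to M$ a continuous $G$-map. There are
a subdivision $T'$ of $T$, a $G$-map $g\colon M\to M$ that is cellular for
$T'$, and a $G$-homotopy from $F$ to $g$ under which the track of every point
$y$ stays in the carrier of $F(y)$ in $T$.
\end{lemma}

\begin{proof}
The preimages under $F$ of the open vertex stars of $T$ form a $G$-invariant
open cover. By cocompactness it has a Lebesgue number. So if $T'$ is fine
enough, then for each vertex $v$ of $T'$ there is a vertex $g(v)$ of $T$ with
$F(\st v)\subseteq\st g(v)$. The group $G_v$ fixes $F(v)$, hence every vertex
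of its carrier, and $g(v)$ is one of these. We may therefore choose $g(v)$ for
one vertex in each orbit and extend equivariantly.

If $y$ lies in the open simplex of $T'$ with vertices $v_0,\dots,v_p$, then
$F(y)\in\st g(v_i)$ for all $i$, so all the $g(v_i)$ are vertices of the
carrier of $F(y)$. Thus $g$ extends to a simplicial $G$-map $T'\to T$, and the
straight-line homotopy has the required property. The map $g$ is cellular for
$T'$ because each skeleton of $T$ lies in the corresponding skeleton of $T'$.
\end{proof}

\section{The proof of the fixed point theorem}\label{sec:proof}

We now prove Theorem~\ref{thm:main}, starting with a choice of neighborhoods.

For $x\in P$, the exponential map of a $G_x$-invariant metric, composed with a
radial rescaling, identifies the whole orthogonal $G_x$-representation
$V_x=T_xM$ with a small open neighborhood of $x$. The identification is
$G_x$-equivariant, sends $0$ to $x$, and has the identity as its differential
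at $0$. By properness we can arrange that the sets $\gamma V_x$, for $x\in P$
and $\gamma G_x\in G/G_x$, are pairwise disjoint. Choose $r>0$ so small that,
for each $x\in P$, the ball $D_x=\{v\in V_x:|v|\le r\}$ satisfies
$f(D_x)\subseteq V_x$ and
\begin{equation}\label{eq:taylor}
|f(v)-T_xf(v)|<|T_xf(v)-v|\qquad\text{for }v\in D_x-\{0\}.
\end{equation}
This is possible because $T_xf-\id$ is invertible.

Take a triangulation so fine that, for each $x\in P$, the \emph{star} $B_x$,
the union of the closed simplices containing $x$, lies in the interior of
$D_x$. The simplices need not be linear in $V_x$. The \emph{link} $S_x$ is the
union of the closed simplices of $B_x$ that do not contain $x$. Put
$U_x=B_x-S_x$. This is an open $G_x$-invariant neighborhood of $x$ whose
complement is a subcomplex. Since $B_x$ is the cone on $S_x$ with apex $x$,
pushing along the cone lines gives a $G_x$-equivariant deformation retraction
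of $M-\{x\}$ onto $M-U_x$. The sets $B_x$, $S_x$ and $U_x$ are kept fixed when
we subdivide later.

\begin{lemma}[Stretching]\label{lem:stretch}
The map $f$ is $G$-homotopic to a continuous $G$-map $F$ with
$\Fix(F)=\Fix(f)$ such that, for each $x\in P$:
\begin{enumerate}
\item $F(B_x)\subseteq V_x$ and $F(S_x)\cap B_x=\emptyset$;
\item $F$ and $T_xf-\id$ are $G_x$-homotopic as maps of pairs
$(B_x,S_x)\to(V_x,V_x-\{0\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\ge0$ and $v\in D_x$, define $f_t(v)\in V_x$ by
\begin{equation}\label{eq:stretch}
f_t(v)-v=\bigl(1+t(r-|v|)\bigr)\bigl(f(v)-v\bigr).
\end{equation}
This is $G_x$-equivariant and agrees with $f$ on $\partial D_x$. The translates
of the balls $D_x$ are disjoint and, by properness, form a locally finite
family. So we can extend $f_t$ equivariantly over these translates, and by $f$
elsewhere, to get a $G$-homotopy with $f_0=f$. By \eqref{eq:stretch} all the
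maps $f_t$ have the same fixed points.

On the compact set $S_x$ the function $(r-|v|)\,|f(v)-v|$ is positive. Hence,
for large $t$, the map $F=f_t$ satisfies $|F(v)|>r$ for all $v\in S_x$ and all
$x\in P$. This gives (a). For (b), use the straight-line homotopies in $V_x$
\[
F\;\simeq\;F-\id\;\simeq\;f-\id\;\simeq\;T_xf-\id .
\]
None of them has a zero on $S_x$: the first because $|F(v)|>r>|v|$ there, the
second by \eqref{eq:stretch}, and the third by \eqref{eq:taylor}.
\end{proof}

Let $Y$ be the complement of all the translates of the sets $U_x$. It is an
invariant subcomplex containing no fixed point of $F$. By cocompactness there
is $\delta>0$ with $d(y,F(y))\ge\delta$ for all $y\in Y$. Subdivide to get a
triangulation $T$ of mesh less than $\delta/2$, and let $T'$ and $g$ be given
by Lemma~\ref{lem:approx}. From here on, cells are open simplices of $T'$.

A cell $e\subseteq U_x$ has $G_e\subseteq G_x$, because the translates of $V_x$
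are disjoint. So we can define
\[
a_x=\sum_{G_xe\,\subseteq\,U_x}(-1)^{\dim e}\inc(g,e)\,[G_x/G_e]\in A(G_x),
\]
where the sum runs over the $G_x$-orbits of cells in $U_x$.

\begin{lemma}\label{lem:localize}
We have $\Lambda^G(f)=\sum_{x\in P}x_*(a_x)$.
\end{lemma}

\begin{proof}
Since $f\simeq_GF\simeq_Gg$, Lemma~\ref{lem:global} shows that $\Lambda^G(f)$
is given by \eqref{eq:cells}. If $e\subseteq Y$ and $y\in\overline e$, then
\[
d(y,g(y))\ge d(y,F(y))-d(F(y),g(y))>\delta/2>\operatorname{diam}\overline e .
\]
So $g(\overline e)$ misses $e$, and $\inc(g,e)=0$. Every other $G$-orbit of
cells meets exactly one $U_x$, and does so in exactly one $G_x$-orbit. For
$e\subseteq U_x$, the segment in $V_x$ from a point of $e$ to $0$ is fixed
pointwise by $G_e$. Hence $[e]=[G_e,x]=x_*[G_x/G_e]$.
\end{proof}

\begin{lemma}\label{lem:compute}
For each $x\in P$ we have $a_x=\Deg_0^{G_x}\bigl((\id-T_xf)^c\bigr)$.
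\end{lemma}

\begin{proof}
Drop the subscript $x$ from $V$, $B$, $S$ and $U$. Fix a subgroup
$H\subseteq G_x$ and put $n=\dim V^H$. We use rational coefficients. Consider
the square of inclusions
\[
\begin{CD}
(B^H,S^H) @>j>> (M^H,M^H-U^H)\\
@ViVV @VVV\\
(V^H,V^H-\{0\}) @>>> (M^H,M^H-\{x\}).
\end{CD}
\]
The map $j$ is an isomorphism on cellular chains, since the cells in $U^H$ form
a basis on both sides. The right arrow is a homology isomorphism by the
deformation retraction above, and the bottom arrow is one by excision. Hence
$i_*$ is an isomorphism, and $H_*(B^H,S^H)$ is $\qq$, concentrated in
degree~$n$.

By Lemma~\ref{lem:stretch}(a), $F$ sends $S$ into $M-U$, which is a subcomplex
of $T$. The homotopy of Lemma~\ref{lem:approx} stays in carriers. So $F$ and
$g$ are homotopic as maps of pairs $(B^H,S^H)\to(M^H,M^H-U^H)$. By
\eqref{eq:marks} and the Hopf trace formula,
\begin{align*}
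\ch_H(a_x)&=\sum_{e\subseteq U^H}(-1)^{\dim e}\inc(g,e)
=\sum_{p\ge0}(-1)^p\tr\bigl(C_p(j)^{-1}C_p(g)\bigr)\\
&=(-1)^n\tr\bigl(j_*^{-1}F_*\colon H_n(B^H,S^H)\to H_n(B^H,S^H)\bigr).
\end{align*}
By Lemma~\ref{lem:stretch}(a) we may replace both $i$ and $j$ by $F$ in the
square, and it still commutes. Together with Lemma~\ref{lem:stretch}(b), this
gives
\[
j_*^{-1}F_*=i_*^{-1}F_*=i_*^{-1}\circ(T_xf-\id)_*\circ i_* .
\]
A linear automorphism of $V^H$ acts on $H_n(V^H,V^H-\{0\})$ by the sign of its
determinant. Therefore
\[
\ch_H(a_x)=(-1)^n\sign\det\bigl((T_xf-\id)|_{V^H}\bigr)
=\sign\det\bigl((\id-T_xf)|_{V^H}\bigr).
\]
This holds for every $H$, so \eqref{eq:degree} and Burnside's theorem give the
claim.
\end{proof}

Lemmas~\ref{lem:localize} and~\ref{lem:compute} yield
$\Lambda^G(f)=\Lambda^G_\loc(f)$. The finiteness of $G\backslash\Fix(f)$ was
shown in Section~\ref{sec:local}, and the last assertion of
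Theorem~\ref{thm:main} is now clear from Definition~\ref{def:local}. This
completes the proof. \qed

\begin{remark}
The derivative of $f$ served only to show that $\Fix(f)$ is discrete and to
pass from $f-\id$ to $T_xf-\id$. So the argument applies to any continuous
$G$-map whose fixed points are isolated and lie off the boundary. It gives
$\Lambda^G(f)=\sum_{x\in P}x_*(a_x)$, where $a_x\in A(G_x)$ is the element for
which $\ch_H(a_x)$ is the local degree at $0$ of $\id-f$ on $V_x^H$.
\end{remark}

\section{The orbifold formula}\label{sec:orbifold}

Finally we deduce \cite[Theorem 2.1]{LR}, on which the original proof rests.
For a cellular approximation $g$ of $f$, the \emph{orbifold Lefschetz number}
$L^{\qq G}(f)$ is the alternating sum of the traces $\tr_{\qq G}$ of $g$ on the
projective $\qq G$-modules $C_p(M;\qq)$. The summand $\qq[G/G_e]$ belonging to
an orbit $Ge$ is the left ideal generated by the idempotent
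$|G_e|^{-1}\sum_{h\in G_e}h$, so it contributes $|G_e|^{-1}\inc(g,e)$ to the
trace.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main},
\[
L^{\qq G}(f)=\sum_{x\in P}|G_x|^{-1}\sign\det(\id-T_xf).
\]
\end{corollary}

\begin{proof}
Apply the homomorphism $U^G(M)\to\qq$, $[H,y]\mapsto|H|^{-1}$, to
Theorem~\ref{thm:main}. By \eqref{eq:cells} it sends $\Lambda^G(f)$ to
$L^{\qq G}(f)$. It sends $x_*(a)$ to $|G_x|^{-1}\ch_{\{1\}}(a)$, so
\eqref{eq:degree} evaluates it on $\Lambda^G_\loc(f)$.
\end{proof}

\end{document}
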